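\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}{Claim}[thm]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmat}{Theorem~A$'$}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{q}{Question}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}
\newcommand\nsrightarrow{\mathrel{\overset{\sup}{\nrightarrow}}}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\R{\mathbb R}
\newcommand\BB{\mathbb B}
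\newcommand\cc{\mathfrak c}
\newcommand\zfc{\textsf{\textup{ZFC}}}

\title{Distances in uncountable subsets of Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Prompted by a question of Weiss, we adapt the extraction method that Feldman and Rinot devised for sums in Abelian groups
to two nonlinear settings: symmetric polynomials, and metrics definable in an o-minimal structure.
It follows, in $\zfc$, that there is a coloring $c:\R\rightarrow2$ such that for every positive integer $d$,
every uncountable $X\s\R^d$ and every $i<2$, some two points $x\neq y$ of $X$ satisfy $c(\lVert x-y\rVert)=i$.
For $d>1$, this was previously known only under the continuum hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

By Ramsey's theorem, however the real numbers are split into two classes,
every infinite subset of a Euclidean space contains an infinite set $X$ whose distances
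$$\{\lVert x-y\rVert\mid x,y\text{ are distinct elements of }X\}$$
all fall in one class.

Sierpi\'nski \cite{Sie33} showed that Ramsey's theorem has no uncountable counterpart on the real line.
If a pair of reals is colored according to whether a fixed well-ordering agrees on it with the usual ordering,
then both colors appear in every uncountable set. This coloring needs to see the two points.
A coloring of distances is shown only one number, which is shared by continuum many pairs.
Weiss asked whether a coloring of this restricted kind can still achieve the same effect.
Here is what is known about his question and its additive relatives:
\begin{enumerate}
\item There is a $2$-coloring of $\R$ that attains both colors on the sums of two distinct elements of any uncountable set.
Hindman, Leader and Strauss \cite{HLS17} obtained it from the continuum hypothesis,
and Komj\'ath \cite{Kom16} and Soukup and Weiss \cite{SW16} obtained it in $\zfc$.
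Komj\'ath's coloring also works for sums of $k$ distinct elements, for every $k\ge2$.
\item Komj\'ath \cite{Kom20} answered Weiss's question affirmatively for subsets of the line.
For subsets of $\R^d$ with $d>1$, he did so assuming the continuum hypothesis.
\item For sets of size continuum, Fern\'andez-Bret\'on and Rinot \cite{FBR17} raised the number of colors in (1) to $\aleph_0$.
\item Feldman and Rinot \cite{FR23} derived (1) and the one-dimensional part of (2) from a general \emph{extraction principle}.
It applies to any binary operation for which elements can be assigned finite supports that behave as they do in a vector space.
They also used it to get infinitely many colors on sums of triples in Abelian groups of size $\aleph_2$, provided that the continuum hypothesis fails.
\item Shelah \cite[Theorem~2.1]{She88} proved that, modulo a large cardinal, $2^{\aleph_0}\rightarrow[\aleph_1]^2_3$ is consistent.
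In his model, no $3$-coloring of sums of pairs or of distances attains all its colors on every uncountable set.
\end{enumerate}

The $\zfc$ colorings in (1)--(4) read a real number through its expansion in a Hamel basis.
This suits $x+y$ and $|x-y|$, but the expansion of $\sqrt{(x_0-y_0)^2+(x_1-y_1)^2}$ bears no evident relation to those of $x_0,x_1,y_0,y_1$.
Thus the following was left open, already for the plane.

\begin{q} Suppose that $d>1$.

Does $\zfc$ prove that there is a coloring $c:\R\rightarrow2$ attaining both colors on the distances of every uncountable subset of $\R^d$?
\end{q}

Our first result is an affirmative answer, with one coloring for all dimensions. By (5), two colors is the most that $\zfc$ can provide.

\begin{thma} There is a coloring $c:\R\rightarrow2$ such that for every positive integer $d$, every uncountable $X\s\R^d$ and every $i<2$,
there are $x\neq y$ in $X$ with $c(\lVert x-y\rVert)=i$.
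\end{thma}

The only feature of the Euclidean metric that matters here is that it is tame.
Recall that an expansion of the ordered field of reals is \emph{o-minimal} iff every subset of the line that it defines, with parameters,
is a finite union of points and intervals. The general form of the theorem is this.

\begin{thmat} Let $\mathcal R$ be an o-minimal expansion of the ordered field of reals, in a countable language.
Then there is a coloring $c:\R\rightarrow2$ with the following property.

For every set $M\s\R^d$ and every continuous metric $f:M^2\rightarrow\R$, both definable in $\mathcal R$ with parameters,
for every uncountable $X\s M$ and every $i<2$, there are $x\neq y$ in $X$ with $c(f(x,y))=i$.\footnote{Continuity refers to the topology that $M$ inherits from $\R^d$.}
\end{thmat}

For example, the real exponential field is o-minimal \cite{Wil96}. So a single coloring serves all the norms $\ell_p^d$ for $1\le p\le\infty$,
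all norms whose unit ball is a polytope, and all finite-dimensional hyperbolic spaces.
It also follows that every connected real-analytic Riemannian manifold has such a coloring.

Our second result concerns invariants of more than two points. There the number of colors grows.
Call a real polynomial $F:(\R^d)^k\rightarrow\R$ \emph{symmetric} iff it is unchanged by permutations of its $k$ vector arguments,
so that it may be viewed as a function of $k$-element sets.

\begin{thmb} For every integer $k\ge2$, there is a coloring $c:\R\rightarrow k!\,(k-1)!$ such that
for every positive integer $d$, every symmetric polynomial $F:(\R^d)^k\rightarrow\R$ and every uncountable $X\s\R^d$, at least one of the following holds:
\begin{itemize}
\item $F$ is constant on $[Y]^k$ for some uncountable $Y\s X$;
\item $c\circ F$ attains all $k!\,(k-1)!$ colors on $[X]^k$.
\end{itemize}
\end{thmb}

This covers sums, products and volumes of simplices at once. For instance, it gives twelve colors for the areas of triangles,
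and twelve colors for sums of triples, where (1) gave two.

The proofs follow the plan of \cite{FR23}. One attaches to each real a finite support, extracts from the support a few distinguished points,
and applies to these points a coloring that is known to be strong on rectangles.
The extracted points are those that lie closest together, a device that goes back to \cite{Kom16,SW16}.
We take supports with respect to a transcendence basis, or its o-minimal analog.
Algebraic independence is a familiar tool in work on countable colorings of Euclidean space \cite{Kun87,Sch00}.

These supports do not meet the hypothesis of \cite{FR23}, because a distance may forget its endpoints:
every point of the unit circle is at distance $1$ from the origin.
The new step is to show that, inside any uncountable set, there are many distances whose supports retain a matching pair of basis elements, one from each endpoint.
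For polynomials this comes from symmetry, and for metrics it comes from the fact that close points have a small positive distance.

The outcome is a transfer theorem for the rectangular relation $\cc\nsrightarrow[\lambda,\lambda]^k_\theta$ of \cite{FR23}, which is recalled in Definition~\ref{rectangular}.

\begin{thmc} Suppose that $\lambda\le\cc$ is a regular uncountable cardinal, $2\le k<\omega$, and $\cc\nsrightarrow[\lambda,\lambda]^k_\theta$ holds.
Then Theorem~B holds with $\theta$ colors, and with ``of size $\lambda$'' in place of ``uncountable''. If $k=2$, then so does Theorem~A$'$.
\end{thmc}

\subsection{Organization of this paper}
Section~\ref{pre} fixes notation and introduces supports.

Section~\ref{extraction} defines the extraction maps and shows that they turn $\Delta$-systems into rectangles.

Section~\ref{colors} establishes $\cc\nsrightarrow[\omega_1,\omega_1]^k_{k!\,(k-1)!}$.

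Section~\ref{poly} computes the supports of the values of a symmetric polynomial. The argument is purely algebraic, and it already suffices for Theorem~A.

Section~\ref{tame} treats definable metrics.

Section~\ref{final} derives the four theorems and their corollaries, and shows that some of the hypotheses are necessary.

\section{Preliminaries}\label{pre}
Throughout, $\cc$ denotes $2^{\aleph_0}$, $\lambda$ is a regular uncountable cardinal with $\lambda\le\cc$, and $k\ge2$ is an integer.
We write $[X]^k$ for the family of $k$-element subsets of $X$. For disjoint sets $A$ and $B$, put
$$[A,B]^k:=\{w\in[A\cup B]^k\mid w\cap A\neq\emptyset\ \&\ w\cap B\neq\emptyset\}.$$
A tuple $p\in\R^\sigma$ is a function on $\sigma=\{0,\ldots,\sigma-1\}$, and $\im(p)$ is the set of its entries.

\begin{defn}[{\cite[\S4]{FR23}}]\label{rectangular}
A \emph{$\lambda$-pair} in a well-ordered set is a pair $(A,B)$ of disjoint subsets that both have order-type $\lambda$ and have the same supremum.

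The relation $\cc\nsrightarrow[\lambda,\lambda]^k_\theta$ says that some $h:[\cc]^k\rightarrow\theta$ maps $[A,B]^k$ onto $\theta$ for every $\lambda$-pair $(A,B)$ in $\cc$.
\end{defn}

\subsection{Supports}
\begin{setup}\label{setup} Fix an o-minimal expansion $\mathcal R$ of the ordered field of reals, in a countable language.
For $a\s\R$, \emph{$a$-definable} means definable in $\mathcal R$ with parameters from $a$, and $\dcl(a)$ is the set of $a$-definable reals.
The operator $\dcl$ is a pregeometry \cite{PS86}. Fix a basis $\BB$ for it.
The closure of a finite set is countable, so $|\BB|=\cc$. Fix a well-ordering $\prec$ of $\BB$ of order-type $\cc$.
\end{setup}

All $\lambda$-pairs in $\BB$ are taken with respect to $\prec$, whereas $<$ is the usual ordering of the reals.
When $\mathcal R$ is just the ordered field, $\dcl(a)$ consists of the reals that are algebraic over $\mathbb Q(a)$, and $\BB$ is a transcendence basis.
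A reader interested only in Theorems A and~B may keep to this case and skip Section~\ref{tame}.

As in any pregeometry, $\dcl(a)\cap\dcl(a')=\dcl(a\cap a')$ for subsets $a,a'$ of the independent set $\BB$. This justifies the next definition.

\begin{defn} The \emph{support} of a real $t$, denoted $\supp(t)$, is the least finite $a\s\BB$ such that $t\in\dcl(a)$.
\end{defn}

\begin{remark}\label{distinct} The set $\BB$ is linearly independent over $\mathbb Q$. Hence different elements of $[\BB]^2$ have different diameters.
\end{remark}

The following is a standard consequence of cell decomposition \cite[Chapter~3]{Dri98}, because a tuple that is independent over $r$ lies in no $r$-definable cell other than an open one.

\begin{fact}\label{generic} Suppose that $r\s\BB$ is finite and that $b\in(\BB\setminus r)^n$ is injective. Then:
\begin{enumerate}
\item every $r$-definable subset of $\R^n$ that contains $b$ contains a neighborhood of $b$;
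\item every $r$-definable function whose domain contains $b$ is continuous at $b$.
\end{enumerate}
\end{fact}

\section{Extraction}\label{extraction}

\begin{defn} A \emph{$\lambda$-system} consists of a finite set $r\s\BB$, a positive integer $\sigma$, and a family $\langle p_x\mid x\in Y\rangle$ with $|Y|=\lambda$,
where the $p_x$'s are injective tuples in $(\BB\setminus r)^\sigma$ with pairwise disjoint images.
It is \emph{tidy} iff the following two hold:
\begin{enumerate}
\item for every $j<\sigma$, the set $\{p_x(j)\mid x\in Y\}$ has order-type $\lambda$ under $\prec$;
\item for every $x\in Y$ and every neighborhood $U\s\R^\sigma$ of $p_x$, the set $Y_U:=\{y\in Y\mid p_y\in U\}$ has size $\lambda$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{systems}
\begin{enumerate}
\item Suppose that $X\s\R^d$ has size $\lambda$ and that $P\s\R$ is finite. Then there is a $\lambda$-system $r,\sigma,\langle p_x\mid x\in Y\rangle$ with $Y\s X$,
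such that $P\s\dcl(r)$ and $\im(x)\s\dcl(r\cup\im(p_x))$ for all $x\in Y$.
\item Every $\lambda$-system can be made tidy by shrinking $Y$.
\item In a tidy $\lambda$-system, if $U,V\s\R^\sigma$ are disjoint open sets with $Y_U$ and $Y_V$ nonempty, then for every $j<\sigma$, the sets
$$\{p_x(j)\mid x\in Y_U\}\quad\text{and}\quad\{p_y(j)\mid y\in Y_V\}$$ form a $\lambda$-pair.
\end{enumerate}
\end{lemma}
\begin{proof} (1) Let $a_x$ be the union of the supports of the elements of $P\cup\im(x)$.
The map $x\mapsto a_x$ is countable-to-one. So the $\Delta$-system lemma gives $Y\s X$ of size $\lambda$
such that the sets $a_x$, for $x\in Y$, are distinct, have the same size, and form a $\Delta$-system.
Let $r$ be its root, and let $p_x$ enumerate $a_x\setminus r$.

(2) For each $j<\sigma$ in turn, keep only those $x$ for which $p_x(j)$ is among the first $\lambda$ elements of $\{p_y(j)\mid y\in Y\}$.
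This secures the first requirement, and it persists under passing to subsets of size $\lambda$.
Next, discard $Y_U$ for every rational box $U$ with $|Y_U|<\lambda$.
There are only countably many such boxes, so fewer than $\lambda$ points are lost, and the second requirement follows.

(3) The two sets are disjoint subsets of size $\lambda$ of a set of order-type $\lambda$. Hence both are cofinal in it and have order-type $\lambda$.
\end{proof}

\begin{defn}\label{ek} For a finite $z\s\BB$ with $|z|\ge k$, let $e_k(z)$ be the element of $[z]^k$ of least diameter.
For $|z|<k$, let $e_k(z)$ be some fixed element of $[\BB]^k$.
Define $\psi_k:\R\rightarrow[\BB]^k$ by $\psi_k(t):=e_k(\supp(t))$.
\end{defn}

Note that $e_k(z)$ is well-defined. A $k$-element subset of least diameter consists of consecutive elements of $z$, so it is determined by its endpoints,
and these are unique by Remark~\ref{distinct}.

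Given a $\lambda$-system and $x\in Y$, let $\eta_x$ be the least distance between two elements of $r\cup\im(p_x)$, or $1$ if that set is a singleton.
Say that $u\in\R^\sigma$ is \emph{near} $p_x$ iff $|u(j)-p_x(j)|<\eta_x/4$ for all $j<\sigma$.
The next observation is immediate from the triangle inequality.

\begin{obs}\label{columns} Suppose that $y_0,\ldots,y_{k-1}$ are distinct elements of $Y$, and that each $p_{y_l}$ is near $p_x$.
For $j<\sigma$, call $\{p_{y_l}(j)\mid l<k\}$ the \emph{$j^{\text{th}}$ column} of the set $z:=r\cup\bigcup_{l<k}\im(p_{y_l})$.

Then the distance between two distinct points of $z$ is less than $\eta_x/2$ if they lie in the same column, and greater than $\eta_x/2$ otherwise.\qed
\end{obs}

The following is a version, valid for all $k$, of the extraction lemmas that are proved for $k=2,3$ in \cite[\S4]{FR23}.

\begin{lemma}\label{extract} For every $\lambda$-system $r,\sigma,\langle p_x\mid x\in Y\rangle$, there is a $\lambda$-pair $(A,B)$ in $\BB$
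such that every $w\in[A,B]^k$ is equal to $e_k(r\cup\bigcup_{l<k}\im(p_{y_l}))$ for some distinct $y_0,\ldots,y_{k-1}\in Y$.
\end{lemma}
\begin{proof} We may assume that the system is tid y. Pick $x\in Y$, and then $y\in Y\setminus\{x\}$ with $p_y$ near $p_x$.
The positive numbers $\delta_i:=|p_x(i)-p_y(i)|$, for $i<\sigma$, are pairwise distinct by Remark~\ref{distinct}. Let $\delta_j$ be the least of them.
Choose $\varepsilon>0$ so small that:
\begin{itemize}
\item $2\varepsilon<\delta_j$;
\item $\delta_i+\varepsilon<\eta_x/4$ for all $i<\sigma$;
\item $\delta_j+4\varepsilon<\delta_i$ for all $i\neq j$.
\end{itemize}
Let $U$ and $V$ be the open balls of radius $\varepsilon$ around $p_x$ and $p_y$, in the maximum norm.
They are disjoint, and all their points are near $p_x$.
By Lemma~\ref{systems}(3), $A:=\{p_{x'}(j)\mid x'\in Y_U\}$ and $B:=\{p_{y'}(j)\mid y'\in Y_V\}$ form a $\lambda$-pair.

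Let $w\in[A,B]^k$. Write $w=\{p_{y_l}(j)\mid l<k\}$ with $y_l\in Y_U\cup Y_V$, and put $z:=r\cup\bigcup_{l<k}\im(p_{y_l})$.
By Observation~\ref{columns}, $e_k(z)$ is one of the columns of $z$.
The $j^{\text{th}}$ column is $w$, and its diameter is less than $\delta_j+2\varepsilon$.
Both $Y_U$ and $Y_V$ are represented among the $y_l$'s, so for $i\neq j$, the diameter of the $i^{\text{th}}$ column exceeds $\delta_i-2\varepsilon>\delta_j+2\varepsilon$.
Therefore $e_k(z)=w$.
\end{proof}

\section{Factorially many colors}\label{colors}

Let $w=\{b_0<\cdots<b_{k-1}\}$ be a subset of $\BB$. Its \emph{gaps} are the numbers $b_{i+1}-b_i$ for $i<k-1$, and they are pairwise distinct.
The \emph{type} of $w$ is the following pair of linear orderings:
\begin{itemize}
\item the ordering of $k$ in which $i$ precedes $i'$ iff $b_i\prec b_{i'}$;
\item the ordering of $k-1$ in which $i$ precedes $i'$ iff $b_{i+1}-b_i<b_{i'+1}-b_{i'}$.
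\end{itemize}
There are $k!\,(k-1)!$ types. Coloring a set by its type is the classical higher-dimensional form of Sierpi\'nski's coloring (see \cite[\S1]{RT22}).
We need to know that it works on rectangles.

\begin{lemma}\label{types} For every $\omega_1$-pair $(A,B)$ in $\BB$, every type is realized by an element of $[A,B]^k$.
In particular, $\cc\nsrightarrow[\omega_1,\omega_1]^k_{k!\,(k-1)!}$ holds.
\end{lemma}
\begin{proof} After removing countably many points, we may assume that each point of $A$ is a condensation point of $A$, and likewise for $B$.
Call $A$ and $B$ the two \emph{sides}.

\begin{claim} For every integer $l\ge2$, every linear ordering of $l-1$ is the ordering of the gaps of some element of $[A,B]^l$.
\end{claim}
\begin{proof} By induction on $l$, the case $l=2$ being trivial. Suppose that we are given an ordering of $l$, with least element $i$.
Delete $i$, and decrease by one the indices above $i$.
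By the induction hypothesis, the resulting ordering of $l-1$ is realized by some $\{b_0<\cdots<b_{l-1}\}\in[A,B]^l$.

Now add a new point that is on the same side as $b_i$ and very close to it.
In the enlarged set, these two points occupy places $i$ and $i+1$, and the gap between them is the shortest.
The other gaps are the old ones, at most one of which has changed, by an amount as small as we please. So the given ordering is realized.
\end{proof}

Given a type, use the claim to pick $\{b_0<\cdots<b_{k-1}\}\in[A,B]^k$ with the prescribed ordering of gaps.
For each $i<k$, let $W_i$ be the intersection of the side of $b_i$ with an open interval around $b_i$.
If the intervals are short enough, then every choice of one point from each $W_i$ yields an element of $[A,B]^k$,
listed in increasing order and with the same ordering of gaps.
Each $W_i$ is uncountable, and hence $\prec$-cofinal in $A\cup B$, which has no $\prec$-maximum.
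So the points can be chosen one at a time, in any prescribed $\prec$-order.
\end{proof}

\section{Symmetric polynomials}\label{poly}

In this section, $\mathcal R$ is the ordered field of reals. We show that, on a large subset of any given set,
a symmetric polynomial acts on supports just as a sum does in a vector space.

\begin{thm}\label{polysupp} Suppose that $F:(\R^d)^k\rightarrow\R$ is a symmetric polynomial and that $X\s\R^d$ has size $\lambda$.
Then there is $Y\s X$ of size $\lambda$ for which one of the following holds:
\begin{enumerate}
\item $F$ is constant on $[Y]^k$;
\item there is a $\lambda$-system $r,\sigma,\langle p_x\mid x\in Y\rangle$ such that, for all distinct $y_0,\ldots,y_{k-1}\in Y$,
$$\supp(F(y_0,\ldots,y_{k-1}))=r\cup\bigcup\nolimits_{l<k}\im(p_{y_l}).$$
\end{enumerate}
\end{thm}
\begin{proof} Apply Lemma~\ref{systems}(1) to $X$ and the set of coefficients of $F$, and call the resulting system $R,m,\langle q_x\mid x\in Y\rangle$.
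Let $K$ be the algebraic closure of $\mathbb Q(R)$ in $\mathbb C$. It is countable, and it contains the coefficients of $F$.
For $x\in Y$, let $K_x$ be the field generated over $K$ by the entries of $q_x$ and of $x$. It is algebraic over $K(q_x)$.

The polynomials over $K$ that vanish at $(q_x,x)$ form a finitely generated ideal, and there are only countably many such ideals.
By shrinking $Y$, we may assume that the ideal is the same for all $x\in Y$.
Then, for all $x,y\in Y$, there is a $K$-isomorphism from $K_x$ to $K_y$ that sends $(q_x,x)$ to $(q_y,y)$.

\begin{claim} Let $\vec x$ and $\vec y$ be injective $k$-tuples from $Y$.
Then there is a $K$-isomorphism $\Phi$ from the compositum of the $K_{x_l}$'s to that of the $K_{y_l}$'s, which sends $(q_{x_l},x_l)$ to $(q_{y_l},y_l)$ for every $l<k$.
\end{claim}
\begin{proof} The entries of $q_{x_0},\ldots,q_{x_{k-1}}$ are distinct elements of $\BB\setminus R$, so they are algebraically independent over $K$.
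Thus each $K_{x_l}$ is free over $K$ from the compositum of the others.
Every extension of an algebraically closed field is regular,
and a regular extension is linearly disjoint from any extension from which it is free \cite[Chapter~VIII, \S4]{Lan02}.
So the compositum is the field of fractions of $K_{x_0}\otimes_K\cdots\otimes_K K_{x_{k-1}}$.
The same is true of $\vec y$, and we may take the tensor product of the isomorphisms $K_{x_l}\rightarrow K_{y_l}$.
\end{proof}

Such a $\Phi$ sends $F(\vec x)$ to $F(\vec y)$.
The support of $F(\vec x)$ is the least subset of $R\cup\bigcup_{l<k}\im(q_{x_l})$ over which $F(\vec x)$ is algebraic,
so $\Phi$ maps it onto the support of $F(\vec y)$.
Consequently, there are $r\s R$ and $I_0,\ldots,I_{k-1}\s m$ such that for every injective $k$-tuple $\vec y$ from $Y$,
$$\supp(F(\vec y))=r\cup\bigcup\nolimits_{l<k}q_{y_l}[I_l].$$
Permuting $\vec y$ does not change the left-hand side. Hence all the $I_l$'s are equal to a single set $I$. Two cases remain:

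$\br$ If $I$ is empty, then $F(\vec x)\in K$, so $F(\vec y)=\Phi(F(\vec x))=F(\vec x)$ for all $\vec x,\vec y$ as in the claim. This is alternative~(1).

$\br$ Otherwise, let $\sigma:=|I|$, and let $p_x$ list the entries of $q_x$ whose indices are in $I$. This gives alternative~(2).
\end{proof}

Combining this with Lemma~\ref{extract}, we get:

\begin{cor}\label{polyrect} For $F$ and $X$ as above, either $F$ is constant on $[Y]^k$ for some $Y\s X$ of size $\lambda$,
or there is a $\lambda$-pair $(A,B)$ in $\BB$ such that $[A,B]^k\s\{\psi_k(F(w))\mid w\in[X]^k\}$.\qed
\end{cor}

\section{Tame metrics}\label{tame}

We return to an arbitrary $\mathcal R$ as in Setup~\ref{setup}. Theorem~\ref{polysupp} has no direct analog here.
For example, with the maximum norm, the coordinate on which $\lVert x-y\rVert_\infty$ depends varies with the pair $(x,y)$.
What remains true is that the dependence is locally constant.

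\begin{lemma}\label{local} Suppose that $G:\R^n\rightarrow\R$ is $\emptyset$-definable and that $b\in\BB^n$ is injective.
Then there are $I\s n$ and a neighborhood $W$ of $b$ such that $\supp(G(b'))=b'[I]$ for every injective $b'\in W\cap\BB^n$.
\end{lemma}
\begin{proof} For $i<n$, let $D_i$ be the set of all $u\in\R^n$ such that $G$ is constant on some open segment through $u$ parallel to the $i^{\text{th}}$ axis.
This set is $\emptyset$-definable. For every injective $b'\in\BB^n$, we have $\supp(G(b'))\s\im(b')$, and we claim that
$$b'(i)\notin\supp(G(b'))\quad\text{iff}\quad b'\in D_i.$$

$\br$ If $b'\in D_i$, then $b'(i)$ can be replaced by a nearby rational without changing the value of $G$.
So $G(b')$ is definable from the other entries of $b'$.

$\br$ If $b'(i)\notin\supp(G(b'))$, then $G$ agrees at $b'$ with a $\emptyset$-definable function of the other variables.
By Fact~\ref{generic}(1), the two agree on a neighborhood of $b'$. So $b'\in D_i$.

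Put $I:=\{i<n\mid b\notin D_i\}$. By Fact~\ref{generic}(1) again, $b$ has a neighborhood $W$ that is disjoint from $D_i$ for $i\in I$ and contained in $D_i$ for $i\notin I$.
\end{proof}

\begin{thm}\label{metricrect} Suppose that $M\s\R^d$ and $f:M^2\rightarrow\R$ are definable in $\mathcal R$ with parameters, and that $f$ is a continuous metric.
Then for every $X\s M$ of size $\lambda$, there is a $\lambda$-pair $(A,B)$ in $\BB$ such that
$$[A,B]^2\s\{\psi_2(f(x,y))\mid x,y\in X,\ x\neq y\}.$$
\end{thm}
\begin{proof} By Lemma~\ref{systems}, there is a tidy $\lambda$-system $r,\sigma,\langle p_x\mid x\in Y\rangle$ with $Y\s X$,
such that $M$ and $f$ are $r$-definable and each $x\in Y$ is definable from $r\cup\im(p_x)$.
There are only countably many $r$-definable functions. So, by shrinking $Y$ and making the system tidy again,
we may fix an $r$-definable $H:\R^\sigma\rightarrow\R^d$ with $H(p_x)=x$ for all $x\in Y$. Define $g:\R^\sigma\times\R^\sigma\rightarrow\R$ by
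$$g(u,v):=\begin{cases}f(H(u),H(v)),&\text{if }H(u),H(v)\in M;\\0,&\text{otherwise}.\end{cases}$$
Then $g$ is $r$-definable, and $f(x,y)=g(p_x,p_y)$ for all $x,y\in Y$. In particular,
$$\supp(f(x,y))\s r\cup\im(p_x)\cup\im(p_y).$$

Fix $x\in Y$. The heart of the matter is that some distance from $x$ retains a whole column.

\begin{claim} There are $y\in Y\setminus\{x\}$ and $j<\sigma$ such that $p_y$ is near $p_x$ and $\{p_x(j),p_y(j)\}\s\supp(f(x,y))$.
\end{claim}
\begin{proof} Assume otherwise. By tidiness, pick $y_n\in Y\setminus\{x\}$, for $n<\omega$, such that $p_{y_n}$ is near $p_x$ and $p_{y_n}\rightarrow p_x$.
Put $t_n:=f(x,y_n)$, so that $t_n>0$.
By Fact~\ref{generic}(2), $H$ is continuous at $p_x$. Hence $y_n\rightarrow x$, and so $t_n\rightarrow0$.

Passing to a subsequence, we may assume that $I:=\{j<\sigma\mid p_x(j)\in\supp(t_n)\}$ does not depend on $n$.
By our assumption, $p_{y_n}(j)\notin\supp(t_n)$ for all $j\in I$.
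Define $w_n,w_n'\in\R^\sigma$ by
$$(w_n(j),w_n'(j)):=\begin{cases}(p_x(j),p_{y_n}(j)),&\text{if }j\in I;\\(p_{y_n}(j),p_x(j)),&\text{if }j\notin I.\end{cases}$$
Then $w_n\rightarrow p_x$ and $\supp(t_n)\s r\cup\im(w_n)$.
Let $g'$ be the $r$-definable function obtained from $g$ by interchanging the $j^{\text{th}}$ entries of its two arguments for every $j\notin I$.
Thus $t_n=g'(w_n,w_n')$.

For $w\in\R^\sigma$, let $Z(w)$ be the set of all $t>0$ such that $g'(w,\cdot)$ is identically $t$ on some nonempty open box.
Distinct values of $t$ require disjoint boxes, so $Z(w)$ is countable. It is also definable, so by o-minimality, it is finite.
Therefore $$h(w):=\min Z(w)$$ is an $r$-definable function with positive values, whose domain is $\{w\mid Z(w)\neq\emptyset\}$.

Let $n<\omega$. As $t_n\in\dcl(r\cup\im(w_n))$, the function $g'$ agrees at $(w_n,w_n')$ with an $r$-definable function of its first argument alone.
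By Fact~\ref{generic}(1), they agree on a neighborhood of $(w_n,w_n')$, and hence $t_n\in Z(w_n)$.
So $w_n\in\dom(h)$ and $h(w_n)\le t_n$.

Every neighborhood of $p_x$ thus meets $\dom(h)$. By Fact~\ref{generic}(1), applied to the complement of $\dom(h)$, it follows that $p_x\in\dom(h)$.
By Fact~\ref{generic}(2), $h$ is continuous at $p_x$. But then $h(p_x)=\lim_n h(w_n)=0$, whereas $h$ is positive.
\end{proof}

Let $y$ be as in the claim. By Observation~\ref{columns}, the two closest points of $\supp(f(x,y))$ form a column. So there is $j^*<\sigma$ with
$$\psi_2(f(x,y))=\{p_x(j^*),p_y(j^*)\}.$$

Let $\bar r$ enumerate $r$, and write $g(u,v)=G(\bar r,u,v)$ with $G$ a total $\emptyset$-definable function.
Apply Lemma~\ref{local} to $G$ at $(\bar r,p_x,p_y)$. We obtain disjoint open neighborhoods $U$ of $p_x$ and $V$ of $p_y$ such that,
for all $x'\in Y_U$ and $y'\in Y_V$, the set $\supp(f(x',y'))$ arises from $\supp(f(x,y))$
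by replacing each $p_x(i)$ with $p_{x'}(i)$ and each $p_y(i)$ with $p_{y'}(i)$.

The closest pair in $\supp(f(x,y))$ is strictly closer than every other pair. So, if $U$ and $V$ are small enough, then
$$\psi_2(f(x',y'))=\{p_{x'}(j^*),p_{y'}(j^*)\}\quad\text{for all }x'\in Y_U\text{ and }y'\in Y_V.$$
By Lemma~\ref{systems}(3), $A:=\{p_{x'}(j^*)\mid x'\in Y_U\}$ and $B:=\{p_{y'}(j^*)\mid y'\in Y_V\}$ form the required $\lambda$-pair.
\end{proof}

\section{Putting the pieces together}\label{final}

\begin{proof}[Proof of Theorem~C] As $(\BB,\prec)$ has order-type $\cc$, the hypothesis yields $h:[\BB]^k\rightarrow\theta$
that maps $[A,B]^k$ onto $\theta$ for every $\lambda$-pair $(A,B)$ in $\BB$. Put $c:=h\circ\psi_k$.

For the assertion about polynomials, take $\mathcal R$ to be the ordered field, and use Corollary~\ref{polyrect}.
For the assertion about metrics, take the given $\mathcal R$, and use Theorem~\ref{metricrect}.
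\end{proof}

Theorems A$'$ and~B follow from Theorem~C with $\lambda:=\omega_1$, together with Lemma~\ref{types}.
Theorem~A is a special case of Theorem~A$'$. It is also the case $k=2$ of the next corollary, whose proof does not use Section~\ref{tame}.

\begin{cor}\label{volumes} For every $k\ge2$, there is a coloring $c:\R\rightarrow k!\,(k-1)!$ with the following property.
Suppose that $d$ is a positive integer, and that $X\s\R^d$ is uncountable and meets every affine subspace of dimension at most $k-2$ in a countable set.
Then $c$ attains all its colors on the $(k-1)$-dimensional volumes of the simplices with vertices in $X$.
\end{cor}
\begin{proof} Let $c'$ be given by Theorem~B, and put $c(t):=c'(t^2)$.
The square of the volume of a simplex is a symmetric polynomial $F$ in its $k$ vertices.
Suppose that $F$ is constant on $[Y]^k$ for an uncountable $Y\s X$.
As $Y$ contains $k$-element sets of arbitrarily small diameter, the constant is $0$.
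So any $k$ points of $Y$ are affinely dependent, and $Y$ lies in an affine subspace of dimension at most $k-2$, contrary to the hypothesis.
Thus the second alternative of Theorem~B holds.
\end{proof}

Unwinding the definitions, the coloring of Theorem~A has a short description.
Given a real $t$, take the least subset of the transcendence basis over which $t$ is algebraic, find its two closest elements,
and record whether the well-ordering agrees on them with the usual ordering.

\begin{cor} Let $N$ be a connected real-analytic Riemannian manifold.
Then there is a coloring $c:\R\rightarrow2$ that attains both colors on the geodesic distances of every uncountable subset of $N$.
\end{cor}
\begin{proof} The square of the distance is analytic on a neighborhood of the diagonal of $N^2$.
So $N$ is covered by countably many closed coordinate cubes $Q$ such that the squared distance is analytic on a neighborhood of $Q\times Q$.
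Expand the ordered field by these countably many restricted analytic functions. The resulting structure is o-minimal \cite{Dri86}.
Every uncountable subset of $N$ has uncountable intersection with one of the cubes, so Theorem~A$'$ applies.
\end{proof}

When the continuum is small, more colors are available.

\begin{cor}
\begin{enumerate}
\item If $\cc=\aleph_1$, then Theorem~A$'$ holds with $\aleph_1$ colors.
\item If $\cc=\aleph_2$, then the case $k=3$ of Theorem~B and of Corollary~\ref{volumes} holds with $\aleph_0$ colors.
\end{enumerate}
\end{cor}
\begin{proof} Moore \cite{Moo06} constructed $h:[\omega_1]^2\rightarrow\omega_1$ that maps $[A,B]^2$ onto $\omega_1$ for all disjoint uncountable $A,B\s\omega_1$.
Feldman and Rinot \cite[\S6]{FR23} proved $\omega_2\nsrightarrow[\omega_1,\omega_1]^3_\omega$ in $\zfc$. Now use Theorem~C.
\end{proof}

We end by showing that, in Theorem~A$'$, neither continuity nor finite dimension can be dropped.

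\begin{prop} Let $c$ be a coloring of $\R$ with finitely many colors. Then:
\begin{enumerate}
\item for the semialgebraic metric on $(0,1)$ given by $f(x,y):=\max\{x,y\}$ for $x\neq y$, there is an uncountable set whose distances all have the same color;
\item the separable Hilbert space has a subset of size $\cc$ whose distances all have the same color.
\end{enumerate}
\end{prop}
\begin{proof} (1) Take an uncountable subset of $(0,1)$ on which $c$ is constant.

(2) Pick a strictly decreasing sequence $\langle d_n\mid n<\omega\rangle$ of reals of the same color that converges to $0$,
and put $a_n:=\sqrt{(d_n^2-d_{n+1}^2)/2}$.
Let $\langle v_s\mid s\in{}^{<\omega}2\rangle$ be an orthonormal system, and for $b\in{}^\omega2$, let $x_b:=\sum_{n<\omega}a_nv_{b\restriction(n+1)}$.
If $b$ and $b'$ first differ at $n$, then $\lVert x_b-x_{b'}\rVert^2=2\sum_{m\ge n}a_m^2=d_n^2$.
\end{proof}

We do not know whether definability can be dropped, even for norms.

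\begin{q} Does $\zfc$ prove that for every norm on $\R^2$, some $2$-coloring of $\R$ attains both colors on the distances of every uncountable set?
\end{q}

\end{document}
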